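\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Th}{T^i_{\rm hot}}
\newcommand{\Tl}{T^i_{\rm cold}}
\newcommand{\tA}{t_{\rm A}}

\begin{document}

\title{Lattice Theory for the Mpemba Effect Through Second and First Order Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Mpemba effect through a phase transition, a hot system changes its phase before a colder copy that is quenched to the same bath. Evidence for it has come from phenomenological free energies, mean-field models and simulations. We prove that it occurs in nearest-neighbor lattice models, in the thermodynamic limit, with temperature-independent Hamiltonians and heat-bath dynamics. For a second order transition in two dimensions, the transition time can approximate any prescribed continuous function of the initial temperature, and an inverse effect exists on heating out of the ordered phase. For a first order transition in any dimension $d\ge2$, we determine the freezing time up to constant factors. It follows an Arrhenius law in the \emph{initial} temperature, and the hot liquid can freeze faster by an arbitrarily large factor.
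\end{abstract}

\maketitle

\section{Introduction}

Two samples of a liquid, one hot and one cold, are placed in the same freezer, and the hot one freezes first. This is the observation reported by Mpemba and Osborne \cite{Mpemba}. The name now covers many kinds of anomalous relaxation \cite{Review}. Much of the theory concerns the final approach to equilibrium \cite{LuRaz,Klich,Kumar}, whereas the original observation concerns the moment at which the phase changes.

Holtzman and Raz \cite{HR} gave this moment a precise meaning within Landau theory, and constructed a free energy in which a hotter system crosses a second order transition earlier. They listed several problems that remain: finding a microscopic model with this effect, including spatial structure, identifying an inverse effect on leaving the ordered phase, and treating first order transitions by nucleation and growth. The mean-field antiferromagnet provides a microscopic setting for their transition time, but the direct effect was obtained from the phenomenological free energy \cite{HR,Review}.

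Related progress has followed three routes. Effects through first order transitions were found in mean-field models and in models with few macroscopic variables \cite{Nava,YangHou,ZhangHou,Entropy}. Simulations showed faster ordering from hotter states in Ising, Potts and XY models and in molecular liquids \cite{Vadakkayil,Chatterjee,Ghosh,Akram}. Anomalous relaxation of antiferromagnets was studied on the square lattice \cite{Pomares}, and within the pair approximation for quenches that end in the paramagnet \cite{Blom}. There is also a rigorous general characterization of energy crossings in terms of pairs of microstates \cite{Ohga}. To our knowledge, a Mpemba effect in the phase transition time has not been proved for any short-range model in the thermodynamic limit.

In this work we give such proofs, and address the four problems above. For a second order transition we show that a five-state bond variable suffices for the effect, that essentially any dependence of the transition time on the initial temperature is possible (Theorem~\ref{th:any}), and that an inverse effect exists (Theorem~\ref{th:inv}). For a first order transition we compute the freezing time up to constant factors (Theorem~\ref{th:freeze}), and show that three states per site suffice for an arbitrarily strong effect (Theorem~\ref{th:three}). The proofs are in the appendices. We set $k_B=1$ and $\beta=1/T$.

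\section{Phase transition time in a lattice model}

The system is prepared in its Gibbs state at $T^i$, and is coupled at $t=0$ to a bath at $T^f$. Each local variable carries an independent Poisson clock. When the clock rings, the variable is redrawn from its Boltzmann distribution at $T^f$, given all the others. This dynamics obeys detailed balance, and the initial temperature enters only through the initial state.

\subsection{Second Order Transitions}

The criterion of Ref.~\cite{HR} holds the non-ordering variables at their current values, and asks whether the symmetric state is stable at the bath temperature. We ask the same question on a lattice. Consider spins $\sigma_x=\pm1$ in an $L\times L$ box with free boundaries, coupled to non-ordering variables $\tau$. With $m=L^{-2}\sum_x\sigma_x$, define
\begin{equation}
Q_L(t)=\mathbb E\big[\langle m^2\rangle_{\tau(t),T^f}\big].
\end{equation}
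Here $\langle\cdot\rangle_{\tau,T}$ is the Gibbs average over the spins at fixed $\tau$, and $\mathbb E$ averages over the initial state and the dynamics. The system is \emph{disordered} at time $t$ if $Q_L(t)\to0$ as $L\to\infty$, and \emph{ordered} if $\liminf_LQ_L(t)>0$. The transition time $t_c$ is the infimum of the times at which it is not in the equilibrium phase of $T^i$.

In equilibrium $Q_L$ is the usual mean squared magnetization. Out of equilibrium it is the measured $\mathbb E[m(t)^2]$ when the spins are fast. Indeed, at fixed $L$ and $t>0$, a positive time has passed since the last update of $\tau$, and during this time the spins equilibrate if their update rate tends to infinity. All our bounds hold for every spin update rate.

\subsection{First Order Transitions}

Here no auxiliary criterion is needed. We work on the infinite lattice, denote the solid fraction by $\rho(t)$, and define
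\begin{equation}
t_c=\inf\{t:\rho(t)\ge1/2\}.
\end{equation}

\subsection{The Mpemba Effect}

In both cases a Mpemba effect means that $t_c(\Th)<t_c(\Tl)$ for some $\Th>\Tl>T_c>T^f$. An inverse effect means that $t_c(\Tl)<t_c(\Th)$ for some $\Tl<\Th<T_c<T^f$.

\section{The Mpemba effect through a second order transition}

\subsection{Required Features}

The mechanism of Ref.~\cite{HR} needs a non-ordering variable that controls the stability of the order parameter and is non-monotonic in temperature. We use the fraction of bonds that transmit the ferromagnetic coupling. Suppose that a bond is active in its ground state, inactive in its low excited states, and active again in its high ones. A moderately hot system then has fewer active bonds than a very hot one. After the quench the bonds become active, and the system orders when they percolate.

\subsection{The Form of the Hamiltonian}

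Each bond $b=\langle xy\rangle$ of the square lattice has a state $\tau_b$ in a finite set $S$. A state has an energy $u(\tau)$ and an activity $a(\tau)\in\{0,1\}$, and
\begin{equation}\label{eq:H2}
H=\sum_{b=\langle xy\rangle}\Big[u(\tau_b)+J\,a(\tau_b)\,\frac{1-\sigma_x\sigma_y}{2}\Big],\quad J>0.
\end{equation}
Bond clocks have rate one. This is a decorated Ising model \cite{Fisher}, of the type used for liquid mixtures with directional bonds \cite{Wheeler}.

Let $Z_1$ and $Z_0$ be the sums of $e^{-\beta u}$ over the active and the inactive states. A bond between equal or opposite spins is active with probability, respectively,
\begin{equation}
\pi(T)=\frac{Z_1}{Z_0+Z_1},\qquad
\tilde\pi(T)=\frac{Z_1e^{-\beta J}}{Z_0+Z_1e^{-\beta J}}.
\end{equation}
Summing over the bond states gives the ordinary Ising model, with a dimensionless coupling $K$ determined by
\begin{equation}
1-e^{-2K}=P(T)\equiv\pi(T)\,(1-e^{-\beta J}).
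\end{equation}
The equilibrium state is therefore ordered exactly when $P(T)>P_c=2-\sqrt2$ \cite{Onsager}. In all the models below $P-P_c$ has a single zero $T_c$, and this zero is simple. They thus have a single transition, which is continuous and has Onsager's exponents.

\subsection{Existence of the Mpemba Effect}

The bonds and the spins influence each other, so the dynamics does not close on a few variables. Nevertheless, the phase can be bracketed at every time. Define $r=1-e^{-J/T^f}$ and
\begin{align}
p_+(t)&=\pi(T^i)\,e^{-t}+\pi(T^f)(1-e^{-t}),\\
p_-(t)&=p_0\,e^{-t}+\tilde\pi(T^f)(1-e^{-t}),
\end{align}
where $p_0=\max\{\tilde\pi(T^i),\,P(T^i)/(2-P(T^i))\}$.

\begin{lemma}\label{le:bracket}
The system is disordered at time $t$ if $p_+(t)\le 1/(2r)$, and ordered if $p_-(t)>1/r-1/2$.
\end{lemma}

As a concrete example, take five bond states: one active state at $u=0$, three inactive states at $u=3J$, and one active state at $u=60J$. The transition is unique (App.~\ref{app:any}), and $0.9J<T_c<J$ because $P(0.9J)\approx0.606$ and $P(J)\approx0.550$.

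For $T^f=J/5$, the thresholds in Lemma~\ref{le:bracket} are $0.5034$ and $0.5068$, and $\tilde\pi(T^f)>0.9998$. The pair $(\pi,\tilde\pi)$ equals $(0.2931,0.2795)$ at $T^i=15J$ and $(0.3798,0.3790)$ at $T^i=300J$. Substitution gives
\begin{equation}
\begin{aligned}
0.35&\le t_c(T^i=15J)\le0.38,\\
0.22&\le t_c(T^i=300J)\le0.24.
\end{aligned}
\end{equation}
Both systems order at a finite non-zero time, and the hot one does so first.

Richer bond spectra give much more than a single reversal.

\begin{theorem}\label{th:any}
Let $0<T_1<T_2<\infty$, let $\varphi:[T_1,T_2]\to[0,\ln2)$ be continuous, and let $\eta>0$. There are a finite bond spectrum, a coupling $J$ and a temperature $T_*>0$ such that the model \eqref{eq:H2} has a single, continuous transition, with $T_*<T_c<T_1$, and
\begin{equation}
|t_c(T^i,T^f)-\varphi(T^i)|\le\eta
\end{equation}
for all $T^i\in[T_1,T_2]$ and $0<T^f\le T_*$.
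\end{theorem}

The bound $\ln2$ only reflects the unit of time: changing the bond rate allows any non-negative continuous $\varphi$. Locality and detailed balance therefore do not restrict the shape of $t_c(T^i)$ on such an interval. In particular, a single Hamiltonian can have any finite number of alternating ranges of normal and Mpemba behavior.

\subsection{Existence of the Inverse Effect}

On heating, the mean order parameter typically vanishes only asymptotically, which makes the transition time hard to identify \cite{HR}. The quantity $Q_L$ avoids this difficulty, because order is lost when the active bonds stop percolating.

Take three active states and one inactive state at $u=0$, $16$ active states at $u=\Delta_1$, and $170$ inactive states at $u=\Delta_2$.

\begin{theorem}\label{th:inv}
For $0<\Delta_1<\Delta_2<J$ this model has a single, continuous transition, and is ordered below it. Let all successive ratios in
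\[
\Tl\ll\Delta_1\ll\Th\ll\Delta_2\ll T^f\ll J
\]
tend to infinity. Then eventually $\Th<T_c<T^f$, and up to errors that tend to zero,
\begin{equation}
\ln\tfrac65\le t_c(\Tl)\le\ln\tfrac{13}{8}<\ln\tfrac{38}{21}\le t_c(\Th)\le\ln\tfrac{17}8 .
\end{equation}
\end{theorem}

The colder magnet thus loses its order first, without any reentrance in the phase diagram.

\subsection{The Corresponding Landau Theory}

The same spectra realize the effect in the original mean-field sense of Ref.~\cite{HR}. Give each of $N$ sites a spin $\sigma_j$ and a state $\tau_j$, and set $H=\sum_ju(\tau_j)-NJm^2/2$ with $m=N^{-1}\sum_ja(\tau_j)\sigma_j$. Let $x_\tau$ be the populations and $q=\sum_\tau a(\tau)x_\tau$. Counting states gives
\begin{align}
f={}&\sum_\tau x_\tau\big[u(\tau)+T\ln x_\tau\big]-\tfrac12Jm^2\nonumber\\
&-T\big[(1-q)\ln2+q\,s(m/q)\big],
\end{align}
where $s(v)=\ln2-v^2/2+O(v^4)$ is the entropy of a spin with mean $v$. Hence $\partial_m^2f|_{m=0}=T/q-J$. On the line $m=0$ the heat-bath dynamics gives $\dot q=\pi(T^f)-q$, with $q(0)=\pi(T^i)$. The curvature changes sign at
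\begin{equation}
t_c=\ln\frac{\pi(T^f)-\pi(T^i)}{\pi(T^f)-T^f/J},
\end{equation}
provided that $\pi(T^i)<T^f/J<\pi(T^f)$. For the five-state spectrum the transition is unique and continuous (App.~\ref{app:mf}). With $T^f=J/2$ one finds $t_c(15J)\approx0.35$ and $t_c(300J)\approx0.22$. A free energy that is linear in $T$ therefore suffices for the effect, once the populations are kept as macroscopic parameters.

\section{The Mpemba effect through a first order transition}

\subsection{Required Features}

An equilibrium liquid contains small solid embryos. After a deep quench some of them are able to grow, a process known as athermal nucleation \cite{FHT}. Although the bulk solid has a lower energy than the liquid, a small embryo can have a higher one, since it consists mostly of surface. Such embryos are \emph{more} abundant in a hotter liquid. A Mpemba effect results if they grow, and if the bath is too cold to create new ones in the meantime.

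\subsection{The Form of the Hamiltonian}

Each site of $\mathbb Z^d$, $d\ge2$, has one solid state ($n_x=1$) and $g\ge2$ liquid states ($n_x=0$). All clocks have rate one, and
\begin{equation}\label{eq:H1}
H=J\sum_{\langle xy\rangle}|n_x-n_y|-\epsilon\sum_xn_x,\qquad J,\epsilon>0.
\end{equation}
This is the nearest-neighbor form of the Wajnflasz--Pick model of spin-crossover compounds \cite{WP}. Summing over the liquid states replaces $\epsilon$ by $h=\epsilon-T\ln g$, and leaves an Ising model with coupling $J/2$ and field $h/2$. The Gibbs state is unique for $h\ne0$ \cite{FV}, so a transition is possible only at
\begin{equation}
T_c=\epsilon/\ln g .
\end{equation}
The energy and the Boltzmann weight of an isolated solid site are
\begin{equation}
E=2dJ-\epsilon,\qquad z(T)=g^{-1}e^{-E/T}.
\end{equation}
In the regimes below $z(T_c)$ is small. The solid fraction then jumps at $T_c$ from $O(z)$ to $1-O(z)$ (App.~\ref{app:init}), and the transition is of first order.

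A site with $k$ solid neighbors is solid after an update with probability
\begin{equation}
w_k(T^f)=\big[1+g\,e^{(E-2Jk)/T^f}\big]^{-1}.
\end{equation}
We first consider $0<E<2J$. Creating a solid site in the liquid then costs energy, while attaching one to the solid releases energy.

\subsection{Existence of the Mpemba Effect}

Write $z_i=z(T^i)$ and $z_f=z(T^f)$. The picture of Kolmogorov and Avrami \cite{Kolmogorov,Avrami} suggests that inherited embryos transform a fraction of order $z_it^d$ by time $t$, and newly created ones a fraction of order $z_ft^{d+1}$. This identifies the time scale
\begin{equation}\label{eq:tA}
\tA=\min\big\{z_i^{-1/d},\;z_f^{-1/(d+1)}\big\}.
\end{equation}
The second entry is familiar from the decay of metastable Ising states \cite{Rikvold}, where nucleation and growth exponents have been proved \cite{DS}. The first entry carries the memory of the initial temperature. The next theorem shows that Eq.~\eqref{eq:tA} is correct for the microscopic dynamics, including remelting and the correlations of the initial state.

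\begin{theorem}\label{th:freeze}
Let $d\ge2$ and $0<\eta<1/2$. There are positive constants $c,C,g_0$ and $\delta_0<1$, depending only on $d$ and $\eta$, with the following property. If $0<E<2J$, $g\ge g_0$, $T^i>T_c$ and
\begin{equation}\label{eq:deep}
0<T^f\le\frac{2J-E}{\ln(g/\delta_0)},
\end{equation}
then $\rho(t)\le\eta$ for all $t\le c\,\tA$, and $\rho(t)\ge1-\eta$ for all $t\ge C\tA$. In particular, $c\,\tA\le t_c\le C\tA$.
\end{theorem}

We write $\asymp$ for equality up to such constant factors. If the bath is also cold enough that $z_f^{\,d}\le z(T_c)^{d+1}$, then throughout the liquid phase
\begin{equation}\label{eq:arr}
t_c\asymp g^{1/d}\exp\!\Big(\frac{E}{d\,T^i}\Big).
\end{equation}
This is an Arrhenius law in the temperature that the system had \emph{before} the quench.

To map the range of the effect, fix $\lambda=E/\epsilon\in(0,1/(d-1))$ and the ratios $T^i/T_c$ and $T^f/T_c$, and let $g\to\infty$. Condition \eqref{eq:deep} holds for large $g$ if $T^f/T_c<[1-(d-1)\lambda]/d$. Since $z(T)=g^{-(1+\lambda T_c/T)}$, we obtain $t_c\asymp g^\kappa$ with
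\begin{equation}
\kappa=\min\Big\{\frac{1+\lambda T_c/T^i}{d},\;\frac{1+\lambda T_c/T^f}{d+1}\Big\}.
\end{equation}
In this regime, for any $\Th>\Tl>T_c$, the ratio $t_c(\Tl)/t_c(\Th)$ diverges \emph{if and only if}
\begin{equation}
\frac{1+\lambda T_c/\Th}{d}<\frac{1+\lambda T_c/T^f}{d+1}.
\end{equation}
For example, for $d=3$, $\lambda=1/8$ and any $T^f<T_c/4$, it diverges for every pair of distinct liquid temperatures.

The energies cross as well. The equilibrium energy density is non-decreasing in temperature, so the hot sample starts with at least as much energy as the cold one. At all times the energy density $e$ satisfies
\[
-\epsilon\rho\le e\le-\epsilon\rho+2dJ(1-\rho),
\]
and $E<2J$ implies $dJ<\epsilon$. Take $\eta=1/8$. During the window $C\tA(\Th)\le t\le c\,\tA(\Tl)$ we then have
\begin{equation}
e_{\rm hot}\le-5\epsilon/8<-\epsilon/8\le e_{\rm cold}.
\end{equation}
In this window the hot sample is almost entirely solid, while the cold one is almost entirely liquid.

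\subsection{Three States per Site}

Theorem~\ref{th:freeze} uses a large liquid entropy and a critical nucleus of minimal size. Neither is necessary for the effect. For $d=2$ and $J\gg\epsilon$, a square droplet of side $\ell$ has free energy $4J\ell-h\ell^2$, so its critical side exceeds $2J/\epsilon$.

\begin{theorem}\label{th:three}
Let $d=2$ and $g=2$. There are absolute constants $\theta,t_1,c,M>0$ such that, whenever
\[
0<T^f\le\theta\epsilon<T_c<\Tl\le J/M<J\le\Th ,
\]
the freezing times satisfy
\begin{equation}
t_c(\Th)\le t_1,\qquad t_c(\Tl)\ge c\exp\Big(\frac{4J-\epsilon}{3\,\Tl}\Big).
\end{equation}
\end{theorem}

At fixed $\epsilon$, $T^f$ and $\Tl$, the ratio of the two freezing times thus grows at least exponentially in $J$.

\section{Discussion}\label{sec:disc}

We have shown that the Mpemba effect in the phase transition time survives spatial fluctuations and the thermodynamic limit, for both orders of the transition. The two mechanisms share a feature. The structures that promote the new phase, active bonds in one case and solid embryos in the other, can be high-energy excitations of the old phase. The hotter system has more of them, and the quench puts them to use before it erases them.

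Equation~\eqref{eq:arr} suggests a test of the second mechanism. For deep quenches, $\ln t_c$ should be approximately linear in $1/T^i$, with a slope equal to the embryo energy divided by the dimension. This dependence should saturate when nucleation at the bath temperature takes over.

The results have limits. The cooling theorems require a bath well below $T_c$, and we have not optimized their constants. In the second order case, $t_c$ marks the onset of the instability. It is the onset of the measured magnetization for fast spins, whereas at a finite spin rate a coarsening stage follows, which we have not analyzed. Our models also have internal states, so the effect seen in simulations of the plain Ising ferromagnet \cite{Vadakkayil,Akram} remains unproved. Finally, every site is coupled directly to the bath. Heat transport is absent, and we make no claim about the mechanism in water.

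\appendix

\section{Proofs for the Second Order Transition}

\subsection{Proof of Lemma~\ref{le:bracket}}

Write $B_p$ for independent bond percolation with density $p$. Comparing a diluted magnet with percolation follows Ref.~\cite{ACCN}. We use two standard facts.

(i) Consider an Ising model on a finite graph with $1-e^{-2K}=p$. Keep each bond between equal spins independently with probability $p$. The kept bonds form the random-cluster measure, and $\langle\sigma_x\sigma_y\rangle$ is the probability that they connect $x$ to $y$. This measure stochastically dominates $B_{p/(2-p)}$ and is dominated by $B_p$ (Ref.~\cite{GrimmettRC}, Chaps.~1 and 3).

(ii) On the square lattice, $B_p$ has no infinite cluster for $p\le1/2$. For $p>1/2$, an $L\times L$ box contains a cluster with a positive fraction of its sites, with probability tending to one (Ref.~\cite{Grimmett}, Chaps.~7 and 11). Let $\chi_L(p)$ be the probability that two uniformly chosen sites are connected within the box. Then $\chi_L(p)\to0$ for $p\le1/2$, and $\liminf_L\chi_L(p)>0$ for $p>1/2$.

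At $t=0$, given the spins, the bonds are independently active with probability $\pi(T^i)$ or $\tilde\pi(T^i)$. The active set therefore lies stochastically between $B_{\tilde\pi(T^i)}$ and $B_{\pi(T^i)}$. Since $\pi\ge P$, it also dominates the random-cluster measure with parameter $P(T^i)$, and hence $B_{P/(2-P)}$. So it dominates $B_{p_0}$.

Attach an independent uniform variable $U\in[0,1]$ to each ring of a bond clock. The bond becomes active if $U<\pi(T^f)$ when its spins agree, and if $U<\tilde\pi(T^f)$ when they do not. Whatever the spins do, its new activity lies between $\mathbf 1\{U<\tilde\pi(T^f)\}$ and $\mathbf 1\{U<\pi(T^f)\}$. These bounding variables are independent for different bonds, and independent of the initial state. A bond has not rung by time $t$ with probability $e^{-t}$. The active set at time $t$ thus lies stochastically between $B_{p_-(t)}$ and $B_{p_+(t)}$.

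At fixed $\tau(t)$, the spins form an Ising model on the active bonds with $1-e^{-2K}=r$. Applying (i) to this graph and averaging gives
\[
\chi_L\Big(\frac{r\,p_-(t)}{2-r}\Big)\le Q_L(t)\le\chi_L\big(r\,p_+(t)\big).
\]
The lemma follows from (ii). \qed

\subsection{Proof of Theorem~\ref{th:any}}\label{app:any}

\emph{Uniqueness of the transition.} Suppose that all ground states of a bond are active, and that some state is inactive. Let $T_0=J/\ln(1+\sqrt2)$. For $T\ge T_0$ we have $P<1-e^{-\beta J}\le P_c$. Next,
\[
\partial_\beta\ln(Z_1/Z_0)=\bar u_0-\bar u_1,
\]
where $\bar u_a$ is the Boltzmann mean of $u$ over the states of activity $a$. If $\bar u_1<\bar u_0$ for all $T\le T_0$, then $\partial_\beta P>0$ there. As $P\to1$ for $T\to0$, the function $P-P_c$ has a single zero $T_c<T_0$, and it is simple. The condition holds for any such spectrum once $J$ is small. It also holds in the five-state example, where $\bar u_0=3J$ and $\bar u_1\le60Je^{-60J/T_0}<3J$.

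\emph{The spectrum.} Fix $\alpha>0$ with $\alpha<\min\{0.1,(1-e^{-\eta})/6\}$, and set
\[
\pi_*(T)=1-\tfrac12e^{\varphi(T)},\qquad y(T)=(1+e^{1/T})^{-1}.
\]
The function $y$ maps $[T_1,T_2]$ homeomorphically onto a closed subinterval of $(0,1/2)$. Choose a continuous $F:[0,1]\to[0,1]$ with $F(0)=1$ and $F(y(T))=\pi_*(T)$ on $[T_1,T_2]$.

For $k=0,\dots,n$, give the bond $M\binom nk$ states of energy $k$, of which $\lceil MF(k/n)\rceil\binom nk$ are active. Then
\[
\pi(T)=\sum_{k=0}^n\frac{\lceil MF(k/n)\rceil}{M}\binom nk y^k(1-y)^{n-k}.
\]
Up to an error $1/M$, this is the Bernstein polynomial of $F$, which converges uniformly to $F$. Fix integers $n,M$ such that $|\pi-\pi_*|\le\alpha$ on $[T_1,T_2]$. All ground states are active. Inactive states exist because $\pi_*\le1/2$, and they have energy at least one.

\emph{The coupling and the bath.} Choose $\theta>0$ so that $1/r\le1+\alpha$ for $T^f\le T_*\equiv\theta J$. This choice does not depend on $J$. We have $\pi-\tilde\pi\le J/T$ and
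\[
1-\tilde\pi(T^f)\le|S|\,e^{-(1-J)/T^f}.
\]
For small enough $J$, therefore, $\pi-\tilde\pi\le\alpha$ on $[T_1,T_2]$, $\tilde\pi(T^f)\ge1-\alpha$ for all $T^f\le T_*$, the transition is unique, and $T_0<T_1$. Moreover $P(T_*)\ge(1-\alpha)/(1+\alpha)>P_c$, so $T_*<T_c$.

\emph{The transition time.} Let $p_*(t)=1-\frac12e^{\varphi(T^i)-t}$. The choices above give $p_+\le p_*+\alpha$ and $p_-\ge p_*-2\alpha$. For $t\le\varphi-\eta$,
\[
p_+\le\tfrac12-\tfrac12(e^\eta-1)+\alpha<\tfrac12,
\]
and the system is disordered. For $t\ge\varphi+\eta$,
\[
p_-\ge\tfrac12+\tfrac12(1-e^{-\eta})-2\alpha>\tfrac12+\alpha,
\]
and it is ordered. \qed

\subsection{Proof of Theorem~\ref{th:inv}}

The product $(Z_0+Z_1)(P-P_c)$ equals
\begin{multline*}
(3-4P_c)+16(1-P_c)e^{-\beta\Delta_1}-170P_ce^{-\beta\Delta_2}\\
-3e^{-\beta J}-16e^{-\beta(J+\Delta_1)}.
\end{multline*}
Its coefficients change sign once. By Descartes' rule for exponential sums, it has at most one real zero, counted with multiplicity. It is negative at $\beta=0$ and positive for large $\beta$, which proves the first claim.

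In the stated limit $r\to1$. Both $\pi$ and $P$ tend to $3/4$ at $\Tl$, to $19/20$ at $\Th$, and to $1/10$ at $T^f$. Thus $\Th<T_c<T^f$, and $p_0$ tends to $3/5$ for the cold system and to $19/21$ for the hot one. In the limit, Lemma~\ref{le:bracket} gives order while $p_0e^{-t}>1/2$, and disorder once
\[
\tfrac1{10}+\big(\pi(T^i)-\tfrac1{10}\big)e^{-t}<\tfrac12 .
\]
These are the four stated bounds. \qed

\subsection{Equilibrium of the Mean-Field Model}\label{app:mf}

The stationary points of $f$ satisfy $m=G(Jm/T)$, where
\[
G(v)=\frac{\pi\sinh v}{1-\pi+\pi\cosh v}.
\]
Since $G(v)\le\tanh v$ for $v\ge0$, only $m=0$ is a solution for $T\ge J$. For $v>0$, the sign of $G''$ is that of $(1-\pi)^2-2\pi^2-\pi(1-\pi)\cosh v$, which is at most $1-3\pi$. For the five-state spectrum and $T\le J$, $\pi$ decreases with $T$ and exceeds $0.87$, so $G$ is strictly concave. A positive solution therefore exists exactly when $J\pi(T)>T$. It is unique, and it emerges continuously from zero at a single temperature.

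\section{Proofs for the First Order Transition}

Attach an independent uniform variable $U\in[0,1]$ to each ring. A site with $k$ solid neighbors becomes solid if $U<w_k(T^f)$, and liquid otherwise. Call a ring a \emph{birth} if $U<w_0$, and a \emph{death} if $U\ge w_1$. Births have rate $w_0=z_f/(1+z_f)$, and deaths have rate
\[
\delta=1-w_1\le g\,e^{-(2J-E)/T^f}.
\]
Condition \eqref{eq:deep} gives $\delta\le\delta_0$. A site with a solid neighbor is solid after any ring that is not a death. By translation invariance, $\rho(t)$ is the probability that the origin is solid at time $t$.

\subsection{The Initial State}\label{app:init}

\begin{lemma}\label{le:init}
Let $T\ge T_c$, and consider the Gibbs state with liquid boundary conditions. It dominates independent solid sites of density $z/(1+z)$. There are $z_0,C_1>0$, depending only on $d$, such that its solid fraction is at most $C_1z$ whenever $z=z(T)\le z_0$.
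\end{lemma}

\begin{proof}
Given all other sites, a site is solid with probability at least $w_0(T)=z/(1+z)$. This proves the domination.

For the upper bound we use a Peierls argument that keeps track of the field $h\le0$. Work in a finite box with liquid outside. If the origin is solid, let $V$ be its solid cluster with all holes filled. Let $\partial V$ be the set of bonds leaving $V$, and $I$ the set of their endpoints in $V$. The sites of $I$ are solid, and the outer endpoints are liquid. Compare this event with the one in which all these sites are liquid. The ratio of their probabilities is
\[
e^{-\beta J|\partial V|+\beta h|I|}\,Z^+/Z^-,
\]
where $Z^\pm$ are the partition functions of $V\setminus I$ with solid and liquid boundaries.

In the variables $s_x=2n_x-1$, these are ferromagnets with dimensionless fields $h_x^\pm=\beta(h\pm Jk_x)/2$, where $k_x$ counts the neighbors of $x$ in $I$. Up to a common factor,
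\[
Z^\pm=\prod_x\cosh h^\pm_x\sum_{|X|\ {\rm even}}\Big\langle\prod_{x\in X}s_x\Big\rangle_0\prod_{x\in X}\tanh h_x^\pm .
\]
The zero-field correlations are non-negative by Griffiths' inequality \cite{FV}. As $|h_x^+|\le-h_x^-$, we get $Z^+\le Z^-$. Using $|I|\ge|\partial V|/2d$ and $z=e^{-\beta(2dJ-h)}$, the probability of a given $V$ is at most $z^{|\partial V|/2d}$.

The set $V$ contains the origin and is connected, and so is its complement. There are at most $C_0^N$ such sets with $|\partial V|=N$, where $C_0$ depends only on $d$ \cite{LM}. Summing over $N\ge2d$ gives at most $2C_0^{2d}z$ when $C_0z^{1/2d}\le1/2$. The bound is uniform in the box.
\end{proof}

At $T_c$ the field vanishes, and the model is symmetric under $n\to1-n$. The solid state then has a solid fraction of at least $1-C_1z$, which establishes the first order transition.

\subsection{The Liquid Survives Until $c\,\tA$}

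\begin{lemma}\label{le:slow}
For every $\eta>0$ there are $c,t_0>0$, depending only on $d$ and $\eta$, such that $T^i>T_c$ and $\tA\ge t_0$ imply $\rho(t)\le\eta$ for all $t\le c\,\tA$.
\end{lemma}

\begin{proof}
Suppose that the origin is solid at time $t$, and consider its last ring. If there is none, or if it is a birth, stop. Otherwise the origin had a solid neighbor at that ring. Move to this neighbor and repeat, going backwards in time.

If $R$ moves are made, there is a walk of $R$ sites from the origin with rings at strictly decreasing times. The expected number of such sequences is at most $(2dt)^R/R!\le(2edt/R)^R$, which is at most $2^{-R}$ for $R\ge4edt$. If fewer moves are made, there is a birth or an initially solid site within distance $R$ of the origin. For large $t_0$ we have $z_i\le t_0^{-d}\le z_0$, so Lemma~\ref{le:init} gives
\[
\rho(t)\le(2R+1)^d\,(C_1z_i+z_ft)+2^{-R}.
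\]
Take $R=\lceil4edc\,\tA\rceil$ with $c\le1$, and use $z_i\le\tA^{-d}$ and $z_f\le\tA^{-d-1}$. For $t\le c\,\tA$,
\[
\rho(t)\le(8edc+3/\tA)^d(C_1+1)+2^{-4edc\,\tA}.
\]
Choose first $c$ small and then $t_0$ large.
\end{proof}

\subsection{Growth From a Solid Pair}

Let $e_1$ be the first lattice unit vector.

\begin{lemma}\label{le:grow}
For every $\eta>0$ there are $\delta_0\le1/2$ and $A\ge1$ with the following property for $\delta\le\delta_0$. Let $y$ have non-negative coordinates, and let $y$ and $y+e_1$ be solid at time $s$. If $t-s\ge A(|y|_1+1)$, then, conditionally on the history up to $s$, the origin is solid at time $t$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
We use oriented bond percolation on the sites $(j,k)$ with $k\ge0$ and $j+k$ even, with bonds from $(j,k)$ to $(j\pm1,k+1)$. Let $\xi_k$ be the set reached at level $k$ from $(0,0)$, and $\bar\xi_k$ the set reached from all of level zero. For independent bonds of density $p$ close to one, the following facts hold \cite{Durrett}:
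\begin{itemize}
\item The survival probability $\vartheta(p)$ tends to one as $p\to1$.
\item Each site of level $k$ is in $\bar\xi_k$ with probability at least $\vartheta$.
\item On survival, $\xi_k=\bar\xi_k\cap[\min\xi_k,\max\xi_k]$. Almost surely on this event, $\max\xi_k/k\to v$ and $\min\xi_k/k\to-v$, with $v>0$.
\end{itemize}
Hence a site $(j,k)$ with $|j|\le vk/2$ is reached with probability at least $2\vartheta-1-o(1)$, uniformly as $k\to\infty$. Fix $p<1$ and $k_0$ so that this is at least $1-\eta/2$ for $k\ge k_0$.

Choose a two-sided infinite lattice path $(x_j)$ with non-decreasing coordinates, such that $x_{-|y|_1}=0$, $x_0=y$ and $x_1=y+e_1$. Call $\{x_j,x_{j+1}\}$ link $j$. Divide the time after $s$ into slabs $k=0,1,\dots$ of length $\ell$. Call $(j,k)$ \emph{good} if, during slab $k$, there is no death at $x_{j-1},\dots,x_{j+2}$, and both $x_{j-1}$ and $x_{j+2}$ ring.

If $(j,k)$ is good and link $j$ is solid when the slab begins, its two sites keep each other solid throughout the slab. Links $j\pm1$ are then solid when the slab ends.

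Declare both bonds leaving a good site open. A site fails to be good with probability at most $4\delta\ell+2e^{-\ell}$. These events are independent for different slabs, and for $|j-j'|\ge4$. A percolation process with a fixed range of dependence dominates independent percolation of density $p$ if its marginals are close enough to one \cite{LSS}. Choose $\ell$ large and then $\delta_0$ small, so that this applies and the failure probability is at most $\eta/2$.

Let $k=\lfloor(t-s)/\ell\rfloor$, and choose $j\in\{-|y|_1-1,-|y|_1\}$ with $j+k$ even. Link $j$ contains the origin. For large $A$ we have $k\ge k_0$ and $|j|\le vk/2$. With probability at least $1-\eta$, the site $(j,k)$ is both reached and good. The origin is then solid throughout slab $k$, which contains $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:freeze}}

Since $E>0$, we have $z_i,z_f\le1/g$, so $\tA\ge g^{1/(d+1)}$. For large $g_0$, Lemma~\ref{le:slow} gives the first claim.

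For the second, take $\delta_0$ and $A$ from Lemma~\ref{le:grow} with $\eta/2$ in place of $\eta$, and let $t\ge8A$. Let $Y$ be the set of sites whose coordinates are even and lie in $[0,t/(4dA)]$. Then $|Y|\ge(t/8dA)^d$, and the pairs $\{y,y+e_1\}$ with $y\in Y$ are disjoint. Each satisfies $A(|y|_1+1)\le t/2$. Lemma~\ref{le:grow} therefore applies to any such pair that is solid at a time $s\le t/2$.

In a unit time interval, a given site rings and has no death with probability
\[
e^{-\delta}\big(1-e^{-(1-\delta)}\big)\ge1/5 .
\]
We use this to produce solid pairs in two ways. Below, $c'>0$ depends only on $d$ and $\eta$.

\emph{Inherited embryos.} Couple the initial state to the independent sites of Lemma~\ref{le:init}. Suppose that $y$ is one of these solid sites and does not ring in $[0,1]$, while $y+e_1$ rings in $[0,1]$ and has no death there. The pair is then solid at time one. These events are independent for $y\in Y$, and each has probability at least $z_i/(10e)$. The probability that none occurs is at most $\exp(-c'z_it^d)$.

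\emph{New embryos.} Let $k$ be an integer with $0\le k<\lfloor t/4\rfloor$. Suppose that $y$ rings exactly once in $(2k,2k+2]$, and that this ring is a birth in the first half of the interval. Suppose also that $y+e_1$ rings in the second half and has no death there. The pair is then solid at time $2k+2\le t/2$. These events are independent for different $(y,k)$, and each has probability at least $z_f/(10e^2)$. The probability that none occurs is at most $\exp(-c'z_ft^{d+1})$.

In either case, select the earliest successful pair, breaking ties in a fixed order. The selection does not depend on later rings, so Lemma~\ref{le:grow} applies. Using the better of the two estimates,
\[
\rho(t)\ge1-\frac\eta2-\exp\big[-c'\max\{z_it^d,\,z_ft^{d+1}\}\big].
\]
For $t\ge C\tA$ with $C\ge8A$, the maximum is at least $C^d$. Taking $C$ large completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:three}}

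\emph{The cold system.} For $M\ge1$ we have $E=4J-\epsilon>0$, and so $z_f\le z_i\le1$. Hence
\[
\tA\ge z_i^{-1/3}\ge e^{E/(3\Tl)},
\]
which is large when $M$ is large. Lemma~\ref{le:slow} does not require $E<2J$, and with $\eta=1/4$ it gives the lower bound.

\emph{The hot system.} Since $E/\Th\le4$, the initial state dominates independent solid sites of density $(1+2e^4)^{-1}$. Partition $\mathbb Z^2$ into $2\times2$ blocks. Define an auxiliary process in which the initially occupied sites are those of the blocks filled by these independent sites. Occupied sites stay occupied. An empty site becomes occupied if it rings while it has at least two occupied neighbors. The law of this process does not depend on any parameter of the model.

A block with a fully occupied horizontal neighbor and a fully occupied vertical neighbor is eventually filled, starting from the corner between them. This is the rule of modified bootstrap percolation on the blocks. From any positive density of independently occupied blocks, this rule almost surely reaches each block after finitely many steps \cite{vanEnter,Schonmann}. There are therefore a finite union of blocks $D$ and a time $t_1$ such that the auxiliary process, restricted to $D$, occupies the origin by $t_1$ with probability at least $7/8$.

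Every occupied site of the restricted process has two occupied neighbors. Suppose that no ring in $D\times[0,t_1]$ has $U\ge w_2(T^f)$. Induction over these rings then shows that every occupied site is solid in the true dynamics. Such a ring occurs with probability at most
\[
|D|\,t_1(1-w_2)\le2|D|\,t_1e^{-\epsilon/T^f}\le2|D|\,t_1e^{-1/\theta}.
\]
For small $\theta$ this is at most $1/8$. Thus $\rho(t_1)\ge3/4$, and $t_c(\Th)\le t_1$. \qed

\end{document}
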